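\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\exp}}
\newcommand{\Rap}{\mathbb{R}_{\mathrm{an},\mathrm{Pow}}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Two short proofs on reducts of $\Rae$]{Two short proofs concerning\\ polynomially bounded reducts of $\Rae$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of two theorems of S. Randriambololona. The first says that the germs at infinity of an o-minimal expansion of a real closed field need not determine its one-variable functions. We obtain it by restricting the exponential to an infinitesimal interval. The second says that $\Rae$ has infinitely many maximal polynomially bounded reducts. We obtain it from polynomial interpolation and Fubini's theorem, without quasianalytic classes or resolution of singularities. The proofs also give saturated examples in the first case and continuum many reducts in the second.
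\end{abstract}

\maketitle

\section{Introduction}

The expansion $\Rae$ of the real field by the restricted analytic functions and the exponential is o-minimal \cite{vdDMi94,DMM}. L. van den Dries and C. Miller conjectured in \cite{vdDMi96} that $\Rap$, in which the real power functions replace the exponential, is maximal among its polynomially bounded reducts.\footnote{``Definable'' allows parameters and ``$\emptyset$-definable'' does not. Reducts are meant in the sense of definability (Definition \ref{defi:reduct}). We use freely the basic theory of o-minimal structures in \cite{book}: monotonicity, definable choice, the mean value theorem, cell decomposition, uniform finiteness and dimension.} R. Soufflet \cite{So} and F.-V. and S. Kuhlmann \cite{KK} confirmed this at the level of one-variable functions, and G. Jones and O. Le Gal \cite{JLG} proved an analogue for power functions.

In \cite{Ra}, S. Randriambololona proved two theorems which limit what one can expect around this conjecture. Both proofs rest on the strongly transcendental functions of Le Gal \cite{LG}. We prove both theorems without these functions.
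\smallskip

{\bf Section \ref{sec:germs}} shows that two o-minimal expansions of a non-Archimedean field can have the same germs at infinity but different one-variable functions. In \cite{Ra}, a strongly transcendental function is split along a non-definable cut, and the two structures are distinguished by means of a stratification lemma of A. Gabrielov \cite{Gab} and a count of transcendence degrees of jets. We compare instead the exponential on $[0,1]$ with the exponential on an infinitesimal interval. One automorphism, which moves the number $e$, tells them apart.
\smallskip

{\bf Section \ref{sec:many}}, which can be read on its own, constructs continuum many maximal polynomially bounded reducts of $\Rae$. The difficulty is to find an analytic $f$ such that many of the functions $f(x)+ce^{-1/x}$ each generate a polynomially bounded structure. In \cite{Ra} this is quoted from \cite{LG}. There a transcendence condition is shown to be generic and to imply quasianalyticity, so that the method of J.-P. Rolin, P. Speissegger and A. Wilkie \cite{RSW}, based on resolution of singularities, applies. We replace this whole chain by a direct argument. Our functions are definable in $\Rae$, so o-minimality is known in advance, and we do not need (or reprove) the o-minimality of arbitrary generic smooth functions. Polynomial boundedness then follows from one elementary property of closures.

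\section{Same germs, different functions}
\label{sec:germs}

Let $\RR=\R((T^{\Q}))$ be the real closed field of series $\sum_{q\in\Q}a_qT^q$ with real coefficients and well-ordered support, where $T$ is a positive infinitesimal. It is complete for the $T$-adic valuation.

\begin{definition}
Write $x\in[0,1]\subset\RR$ as $a+\xi$, with $a$ real and $\xi$ infinitesimal, and put $E(x)=e^a\sum_{j\geq0}\xi^j/j!$. Let $E_0$ be the restriction of $E$ to $[0,T]$. Extending both functions by $0$, set
\[
\RR_1:=(\RR;<,+,\cdot\,,E),\qquad \RR_0:=(\RR;<,+,\cdot\,,E_0).
\]
\end{definition}

\begin{remark}
We quote two classical facts, whose counterparts are also used in \cite{Ra}. The o-minimal structure $(\R;<,+,\cdot\,,\exp|_{[0,1]})$ has a model complete theory \cite{Wi96,Gab}, and it is an elementary substructure of $\RR_1$ \cite[Corollary 2.11]{DMM}. In particular $\RR_1$ is o-minimal. So is $\RR_0$, since $E_0$ is definable in $\RR_1$.
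\end{remark}

\begin{proposition}
\label{prop:germs}
If $\psi:\RR\to\RR$ is definable in $\RR_1$, then its restriction to some interval $(x_0,+\infty)$ is definable in $\RR_0$.
\end{proposition}

\begin{proposition}
\label{prop:noE}
The function $E$ is not definable in $\RR_0$.
\end{proposition}

Together these give the first theorem of \cite{Ra}.

\begin{theorem}
\label{theo:germs}
The o-minimal expansions $\RR_0$ and $\RR_1$ of the non-Archimedean field $\RR$ have the same germs at infinity of definable one-variable functions, but not the same definable one-variable functions.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:germs}]
As in \cite{Ra}, we localize the witnesses of an existential formula. Model completeness gives such a formula for the graph of $\psi$. Name each argument of $E$ by a new variable and eliminate the other quantifiers by the Tarski--Seidenberg theorem. This gives a set $S$, semialgebraic over $\RR$, such that
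\begin{equation}
\label{eq:exist}
y=\psi(x)\iff\exists z\in[0,1]^n\ \ (x,y,z,E(z_1),\ldots,E(z_n))\in S.
\end{equation}
Choose a witness $z(x)$ for $(x,\psi(x))$ definably in $\RR_1$. By monotonicity, $z(x)$ has a limit $a\in[0,1]^n$ as $x\to+\infty$ in $\RR$. So for large $x$, \eqref{eq:exist} remains true if we also require $|z_i-a_i|\leq T$ for all $i$. Under this requirement $E(z_i)$ equals $E(a_i)E_0(z_i-a_i)$ if $z_i\geq a_i$, and $E(a_i)/E_0(a_i-z_i)$ otherwise. We obtain a formula of $\RR_0$, with $T$, the $a_i$ and the $E(a_i)$ among its parameters.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noE}]
Since $e$ is transcendental, the field $\R$ has a derivation $\partial$ with $\partial e=1$. Then
\[
D\Big(\sum a_qT^q\Big):=\sum(\partial a_q)T^{q+1}
\]
is a derivation of $\RR$ which raises valuations by at least $1$. Hence $\sigma:=\sum_{j\geq0}D^j/j!$ converges pointwise and preserves valuations. By Leibniz's rule it is a field automorphism, with inverse $\sum_j(-D)^j/j!$. It preserves the order because $\RR$ is real closed, and
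\[
\sigma(T)=T,\qquad\sigma(e)=e+T.
\]
On $[0,T]$ the function $E_0$ is the $T$-adic sum of a power series with rational coefficients, so it commutes with $\sigma$. Thus $\sigma$ is an automorphism of $\RR_0$.

Suppose that $E$ is definable in $\RR_0$ with parameters $b$. Then $E^\sigma:=\sigma\circ E\circ\sigma^{-1}$ is definable with parameters $\sigma(b)$. As $\sigma$ is an automorphism of the ordered field, $E^\sigma$ is, like $E$, positive and continuous on $[0,1]$, equal to its derivative on $(0,1)$, and equal to $1$ at $0$. The mean value theorem, applied to the definable function $E^\sigma/E$, gives $E^\sigma=E$. Evaluating at $1$ gives $\sigma(e)=e$, a contradiction.
\end{proof}

\begin{remark}
The example in \cite{Ra} depends on a failure of saturation. This one does not. The proof of Proposition \ref{prop:germs} works in every elementary extension of $(\RR;<,+,\cdot\,,E,E_0)$, and Proposition \ref{prop:noE} is expressed by a set of first order sentences. So the two structures in Theorem \ref{theo:germs} can be replaced by $\kappa$-saturated ones, for any cardinal $\kappa$.

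Derivations have been used before to prove non-definability; see \cite{Wi08}.
\end{remark}

\section{Many maximal elements}
\label{sec:many}

We now work over the reals. Throughout, $I=[0,1]$, and \emph{$\Q$-semialgebraic} means $\emptyset$-definable in the ordered field $\R$.

\begin{definition}
\label{defi:reduct}
A structure is a \emph{reduct} of another structure on the same universe if every set definable in the first is definable in the second. An expansion of the real field is \emph{polynomially bounded} if for each definable $\psi:\R\to\R$ there is $N\in\N$ such that $|\psi(x)|\leq x^N$ for all large $x$.
\end{definition}

Let $g\in\mathcal C^\infty(\R)$, and let $\R_g$ be the expansion of the real ordered field by the graph of $g|_I$. Let $P_n\cong\R^n$ be the space of real polynomials in $X$ of degree less than $n$. For $x\in\R^n$, let $H_xg\in P_n$ be the Hermite interpolation polynomial of $g$ at $x_1,\ldots,x_n$: at a point listed $m$ times, it has the same derivatives of order less than $m$ as $g$. The classical formulas of Newton and Genocchi--Hermite (see \cite{dB}) give
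\begin{equation}
\label{eq:newton}
H_xg=\sum_{j=0}^{n-1}(X-x_1)\cdots(X-x_j)\int g^{(j)}(t_0x_1+\cdots+t_jx_{j+1})\,dt_1\cdots dt_j,
\end{equation}
where the integral is over the simplex $t_i\geq0$, $t_0+\cdots+t_j=1$. In particular $H_xg$ is a $\mathcal C^\infty$ function of $x$, and
\[
\Gamma_n(g):=\{(x,H_xg):x\in I^n\}\subset I^n\times P_n
\]
is compact. The interpolation conditions show that $\Gamma_n(g)$ is definable in $\R_g$. This way of handling colliding points comes from A. Grigoriev and S. Yakovenko \cite{GY}. Grigoriev \cite{Gr} combined it with transversality and Whitney stratifications to study generic smooth functions. We need only the following condition.

\begin{definition}
The function $g$ is \emph{generic} if, for all $n\geq1$ and all $\Q$-semialgebraic $S\subset I^n\times P_n$,
\[
\Gamma_n(g)\cap\ov S\neq\emptyset\quad\Longrightarrow\quad\Gamma_n(g)\cap S\neq\emptyset.
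\]
\end{definition}

Let $\varepsilon(x)=e^{-1/x}$ for $x>0$ and $\varepsilon(x)=0$ for $x\leq0$.

\begin{proposition}
\label{prop:plenty}
There is a real entire function $f$ such that $f+c\varepsilon$ is generic for almost every $c\in I$.
\end{proposition}

\begin{proposition}
\label{prop:pb}
If $g$ is generic and $\R_g$ is o-minimal, then $\R_g$ is polynomially bounded.
\end{proposition}

Two textbook facts about sets definable in an o-minimal expansion of the real field will be used. We put $\dim\emptyset=-\infty$.
\begin{itemize}
\item \emph{Frontier inequality} \cite[Chapter 4, (1.8)]{book}: $\dim(\ov Y\setminus Y)\leq\dim Y-1$.
\item \emph{Good directions} \cite[Chapter 7, (4.2)]{book}: if $B\subset\R^k$ and $\dim B<k$, then the directions in which every line meets $B$ in a finite set are dense. They form a definable set, which therefore has interior and contains a rational direction.
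\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:plenty}]
Give the compact space $\Omega=I\times I^{\N}$ the product Lebesgue measure. For $\omega=(c,a_0,a_1,\ldots)\in\Omega$ put
\[
g_\omega(x)=c\varepsilon(x)+\sum_{j\geq0}a_j\frac{x^j}{j!}.
\]
For semialgebraic $S\subset I^n\times P_n$, let $W(S)$ be the set of $\omega$ such that $\Gamma_n(g_\omega)$ meets $S$. The map $(\omega,x)\mapsto(x,H_xg_\omega)$ is continuous on $\Omega\times I^n$ by \eqref{eq:newton}, and $S$ is $\sigma$-compact. So $W(S)$ is $\sigma$-compact, and $W(\ov S)\setminus W(S)$ is Borel. We claim that this difference is null.

Fix $c$ and the $a_j$ with $j\geq n$. Then $g_\omega=p+h$, where $p=\sum_{j<n}a_jX^j/j!$ varies in $P_n$, the function $h$ is fixed, and $h|_I$ is definable in $\Rae$. The map
\[
\Phi:I^n\times P_n\to P_n,\qquad\Phi(x,q)=q-H_xh,
\]
is continuous and definable in $\Rae$. Since $H_x(p+h)=p+H_xh$, we have $\omega\in W(S)$ if and only if $p\in\Phi(S)$, and likewise for $\ov S$. So $\omega\in W(\ov S)\setminus W(S)$ forces
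\[
p\in\Phi(\ov S)\setminus\Phi(S)\subset\ov{\Phi(S)}\setminus\Phi(S).
\]
The last set has dimension less than $n$, hence is null in $P_n$. The claim follows by Fubini's theorem.

There are countably many $\Q$-semialgebraic sets, so $g_\omega$ is generic for almost all $\omega$. By Fubini's theorem again, for some sequence $(a_j)$ it is generic for almost all $c$.
\end{proof}

We prepare the proof of Proposition \ref{prop:pb} with three lemmas. Fix a generic $g$ such that $\R_g$ is o-minimal, and write $\Gamma_n=\Gamma_n(g)$.

\begin{definition}
A \emph{$g$-set} is a set of the form
\[
[S]:=\{u\in\R^k:\exists\gamma\in\Gamma_n\ \ (u,\gamma)\in S\},
\]
where $n\geq1$ and $S\subset\R^k\times I^n\times P_n$ is $\Q$-semialgebraic.
\end{definition}

The $g$-sets are definable in $\R_g$. They include the $\Q$-semialgebraic sets and the graph $\Gamma_1$ of $g|_I$, and they are stable under images and preimages by polynomial maps over $\Q$. They are also stable under finite unions and intersections. Indeed,
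\[
(x,y,q)\mapsto\Big(\big(x,\ q\bmod{\textstyle\prod_i}(X-x_i)\big),\ \big(y,\ q\bmod{\textstyle\prod_j}(X-y_j)\big)\Big)
\]
is a polynomial map over $\Q$ sending $\Gamma_{n+m}$ onto $\Gamma_n\times\Gamma_m$, so two quantifiers over $\Gamma_n$ and $\Gamma_m$ can be merged into one. Thus any formula built from $g$-sets with $\wedge$, $\vee$ and $\exists$ defines a $g$-set.

Genericity is used only through the next lemma.

\begin{lemma}
\label{lem:closure}
For $S$ as above, $\ov{[S]}=[\ov S]$. In particular, closures of $g$-sets are $g$-sets.
\end{lemma}

\begin{proof}
The set $[\ov S]$ contains $[S]$, and is closed because $\Gamma_n$ is compact. Conversely, let $(u,\gamma)\in\ov S$ with $\gamma\in\Gamma_n$, and let $U\ni u$ be an open box with rational vertices. Then $\gamma$ lies in the closure of the $\Q$-semialgebraic set $\{\eta:\exists u'\in U\ (u',\eta)\in S\}$. By genericity $\Gamma_n$ meets this set, which means that $[S]$ meets $U$.
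\end{proof}

It follows that if the graph of a $\mathcal C^1$ function $G:\R^j\to\R$ is a $g$-set, then so is the graph of each partial derivative of $G$. Indeed, if $e_i$ is the $i$-th basis vector, the graph of $\partial_iG$ is the slice at $t=0$ of the closure of
\[
\{(v,y,t):t>0,\ G(v+te_i)-G(v)=ty\}.
\]

The next two lemmas follow the plan of Wilkie's theorem of the complement \cite{Wi99}: enclose boundaries in small sets using Sard's theorem and limits, then induct on the dimension. Lemma \ref{lem:closure} and o-minimality make both steps short.

\begin{lemma}
\label{lem:boundary}
The boundary of a $g$-set $A\subset\R^k$ is contained in a $g$-set $B$ with $\dim B<k$.
\end{lemma}

\begin{proof}
Write $A=[S]$. Like any $\Q$-semialgebraic set, $S$ is defined by a formula $\exists r\ Q(u,x,q,r)=0$, where $Q$ is a polynomial over $\Q$ and $r$ is a tuple of variables. The map $\theta(t)=\big(\frac12+\frac{t_i}{1+t_i^2}\big)_{i\leq n}$ sends $\R^n$ onto $I^n$. Put $z=(t,r)$ and $F(u,z)=Q(u,\theta(t),H_{\theta(t)}g,r)$, so that $A=\{u:\exists z\ F(u,z)=0\}$. With two more real variables $s$ and $w$, let
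\[
G(u,s,z,w)=F(u,z)^2+(s|z|^2+w^2-1)^2.
\]
This function is $\mathcal C^\infty$ and its graph is a $g$-set. For fixed $s>0$ it tends to $+\infty$ with $|(z,w)|$, uniformly in $u$. Hence
\[
m(u,s):=\min_{z,w}G(u,s,z,w)\qquad(s>0)
\]
exists and is continuous in $u$. If $u\in A$, then $m(u,s)=0$ for all small $s>0$. If $u\notin A$, then $m(u,s)>0$ for all $s>0$.

Since the graphs of the partial derivatives of $G$ are $g$-sets, so is
\[
C:=\{(u,s,y):s>0,\ y>0,\ y\text{ is a critical value of }G(u,s,\cdot\,,\cdot)\}.
\]
Its fibre over each $(u,s)$ is null by Sard's theorem, hence finite by o-minimality. So $\dim C\leq k+1$. By Lemma \ref{lem:closure},
\[
C':=\{(u,s):s>0,\ (u,s,0)\in\ov C\}\qquad\text{and}\qquad B:=\{u:(u,0)\in\ov{C'}\}
\]
are $g$-sets. The frontier inequality gives $\dim C'\leq k$, and then $\dim B\leq k-1$.

Let $u$ be a boundary point of $A$. Any open ball $U$ around $u$ contains points $a\in A$ and $b\notin A$. For each small $s>0$ we have $m(a,s)=0<m(b,s)$. Let $v$ be the zero of $m(\cdot\,,s)$ on the segment $[a,b]$ that is nearest to $b$. For $v'\in(v,b]$ the point $(v',s,m(v',s))$ lies in $C$, and it tends to $(v,s,0)$ as $v'\to v$. Thus $(v,s)\in C'$, with $v\in U$. Since $U$ and $s$ are arbitrarily small, $u\in B$.
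\end{proof}

\begin{lemma}
\label{lem:complement}
Every set $\emptyset$-definable in $\R_g$ is a $g$-set.
\end{lemma}

\begin{proof}
It suffices to show that the complement of a $g$-set $A\subset\R^k$ is a $g$-set. We use induction on $k$, the case $k=0$ being trivial. Take $B$ from Lemma \ref{lem:boundary}. After a linear change of coordinates over $\Q$, the last axis is a good direction for $B$. The fibres $B_u\subset\R$, for $u\in\R^{k-1}$, are then finite, and so of bounded size.

Each set $\{u:|B_u|\geq j\}$ is a $g$-set. By the induction hypothesis, so is $D_j=\{u:|B_u|=j\}$. For $u\in D_j$, the set $B_u$ cuts $\R$ into $2j+1$ pieces, namely $j$ points and $j+1$ open intervals. The set
\[
Z=\{(u,y):u\in D_j,\ y\text{ lies in the $i$-th piece}\}
\]
is a $g$-set, because existential quantifiers can list $B_u$ in increasing order. Finitely many such sets $Z$ cover $\R^k$. As $B$ contains the boundary of $A$, each fibre $Z_u$ is contained in $A_u$ or disjoint from it. So, if $\pi:\R^k\to\R^{k-1}$ is the projection,
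\[
Z\setminus A=Z\cap\pi^{-1}\big(\R^{k-1}\setminus\pi(Z\cap A)\big).
\]
This is a $g$-set by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pb}]
A standard argument removes parameters. Any definable function has the form $\Psi(b,\cdot)$ with $\Psi:\R^l\times\R\to\R$ $\emptyset$-definable. By cell decomposition, $\Psi$ is continuous on a $\emptyset$-definable cell $\{(y,x):y\in Y,\ x>\alpha(y)\}$, where $b\in Y$ and $\alpha$ is continuous or is $-\infty$. As $Y$ is locally closed, some closed rational box containing $b$ meets $Y$ in a compact set $K$. For large $x$, the $\emptyset$-definable function $\max_{y\in K}|\Psi(y,x)|$ bounds $|\Psi(b,x)|$.

By monotonicity, it now suffices to bound a $\emptyset$-definable function $\psi$ that tends to $+\infty$ at $+\infty$. By Lemma \ref{lem:complement},
\[
A:=\{(1/x,1/\psi(x)):x>0,\ \psi(x)>0\}
\]
equals some $[S]$, and we may assume that the first two coordinates $u,v$ are positive on $S$. Since $(0,0)\in\ov A=[\ov S]$, there is $\gamma\in\Gamma_n$ with $(0,0,\gamma)\in\ov S$.

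By semialgebraic curve selection, some semialgebraic arc $(u(t),v(t),\eta(t))$ in $S$ tends to $(0,0,\gamma)$ as $t\to0^+$. By Puiseux's theorem, $u(t)$ and $v(t)$ are asymptotic to positive multiples of positive powers of $t$. Hence $v(t)>u(t)^N$ for some $N\in\N$ and all small $t$. So $(0,0,\gamma)$ lies in the closure of the $\Q$-semialgebraic set $S'=S\cap\{v>u^N\}$, and Lemma \ref{lem:closure} gives
\[
(0,0)\in[\ov{S'}]=\ov{[S']}=\ov{A\cap\{v>u^N\}}.
\]
This says that $\psi(x)<x^N$ for arbitrarily large $x$. By o-minimality, the inequality holds for all large $x$.
\end{proof}

We can now prove the second theorem of \cite{Ra}, with a continuum in place of a countable family. This last step is the same as in \cite{Ra}.

\begin{theorem}
\label{theo:max}
The structure $\Rae$ has at least $2^{\aleph_0}$ maximal polynomially bounded reducts expanding the real field, no two of which define the same sets.
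\end{theorem}

\begin{proof}
Take $f$ from Proposition \ref{prop:plenty}. The set $\Lambda$ of $c\in I$ for which $g_c=f+c\varepsilon$ is generic has full measure, hence cardinality $2^{\aleph_0}$. For $c\in\Lambda$, the structure $\R_{g_c}$ is a reduct of $\Rae$. It is therefore o-minimal, and polynomially bounded by Proposition \ref{prop:pb}.

Consider the collections $\mathcal F$ of functions definable in $\Rae$ such that $g_c|_I\in\mathcal F$ and $\R_{\mathcal F}:=(\R;<,+,\cdot\,,(h)_{h\in\mathcal F})$ is polynomially bounded. The union of a nonempty chain of such collections is another one, since a formula involves finitely many symbols. Zorn's lemma gives a maximal collection $\mathcal F_c$. As sets are interdefinable with their characteristic functions, $\R_{\mathcal F_c}$ is a maximal polynomially bounded reduct of $\Rae$.

Suppose that $\R_{\mathcal F_c}$ and $\R_{\mathcal F_{c'}}$ define the same sets, with $c\neq c'$. Then $\R_{\mathcal F_c}$ defines $\varepsilon=(g_c-g_{c'})/(c-c')$ on $I$, and hence $e^x=1/\varepsilon(1/x)$ on $[1,+\infty)$. This contradicts polynomial boundedness.
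\end{proof}

\begin{remark}
For $c\neq0$, the structure $\R_{\mathcal F_c}$ does not define the restricted analytic function $f|_I$, since it would then define $\varepsilon|_I$. So these structures, like those of \cite{Ra}, do not expand $\Rap$, and they do not decide the conjecture of van den Dries and Miller.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

\bibitem{book} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem{vdDMi94} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

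\bibitem{vdDMi96} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{Gab} A. Gabrielov, \emph{Complements of subanalytic sets and existential formulas for analytic functions}, Invent. Math. \textbf{125} (1996), 1--12.

\bibitem{Gr} A. Grigoriev, \emph{On o-minimality of extensions of $\R$ by restricted generic smooth functions}, arXiv:math/0506109.

\bibitem{GY} A. Grigoriev and S. Yakovenko, \emph{Topology of generic multijet preimages and blow-up via Newton interpolation}, J. Differential Equations \textbf{150} (1998), 349--362.

\bibitem{JLG} G. Jones and O. Le Gal, \emph{Powers are easy to avoid}, arXiv:2011.10335.

\bibitem{KK} F.-V. Kuhlmann and S. Kuhlmann, \emph{Valuation theory of exponential Hardy fields I}, Math. Z. \textbf{243} (2003), 671--688.

\bibitem{LG} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010), 479--492.

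\bibitem{Ra} S. Randriambololona, \emph{Two remarks on polynomially bounded reducts of the restricted analytic field with exponentiation}, Nagoya Math. J. \textbf{215} (2014), 225--237; arXiv:1303.4407.

\bibitem{RSW} J.-P. Rolin, P. Speissegger and A. J. Wilkie, \emph{Quasianalytic Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16} (2003), 751--777.

\bibitem{So} R. Soufflet, \emph{Asymptotic expansions of logarithmic-exponential functions}, Bull. Braz. Math. Soc. (N.S.) \textbf{33} (2002), 125--146.

\bibitem{Wi96} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\bibitem{Wi99} A. J. Wilkie, \emph{A theorem of the complement and some new o-minimal structures}, Selecta Math. (N.S.) \textbf{5} (1999), 397--421.

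\bibitem{Wi08} A. J. Wilkie, \emph{Some local definability theory for holomorphic functions}, in: Model theory with applications to algebra and analysis, Vol. 1, London Math. Soc. Lecture Note Ser. 349, Cambridge Univ. Press, 2008, 197--213.

\end{thebibliography}

\end{document}
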